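\documentclass[11pt,letterpaper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.03in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\coker}{\operatorname{coker}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{The lens space case of the Michel--Pichon problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Michel and Pichon proved that a reduced surface germ in $\C^3$ has at most an
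isolated singularity whenever the boundary of its Milnor fiber is homeomorphic
to the link of its normalization, leaving open the case of an irreducible germ
for which this boundary is a lens space. We show that the criterion fails in
that case, even for orientation preserving diffeomorphisms. For every $a\geq2$
we construct a surface, singular along a line, whose normalization is the
singularity $A_{a^2-2}$ and whose Milnor fibration is smoothly equivalent to
that of $A_{a^2-2}$. Conversely, we prove that every oriented counterexample is
an injective image of a singularity $A_{n-1}$ with $n\geq3$. The examples come
from explicit polynomial identities, and the converse from the action of the
monodromy on a lattice diagonalized by Donaldson's theorem.
\end{abstract}

\section{Introduction}

\subsection*{The Michel--Pichon problem and the main theorems}

Let $f:(\C^3,0)\to(\C,0)$ be a reduced holomorphic germ, let $X=\{f=0\}$, and
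let $\overline X\to X$ be the normalization. For $0<\delta\ll\epsilon\ll1$,
consider the link and the compact Milnor fiber
\[
 L=X\cap\mathbb S^5_\epsilon,\qquad F=f^{-1}(\delta)\cap\mathbb B^6_\epsilon,
\]
and denote by $\overline L$ the link of $\overline X$. Both $\partial F$ and
$\overline L$ are closed $3$-manifolds, oriented as boundaries of complex
surfaces. When $X$ has at most an isolated singularity, they are orientation
preserving diffeomorphic.

Michel and Pichon studied the converse, as a counterpart for isolated
singularities of Mumford's topological characterization of smooth points
\cite{Mum}. They proved in \cite{MP16} that a homeomorphism between $\partial F$
and $\overline L$ forces $X$ to have at most an isolated singularity, unless $f$
is irreducible and $\partial F$ is a lens space. They record this last case as
open. Orientations matter in it: N\'emethi and Szil\'ard found non-isolated
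singularities with $\partial F\cong-\overline L$, and noted that none of their
examples admits an orientation preserving diffeomorphism
$\partial F\cong\overline L$ \cite[Section~1.2]{NS}. The remaining question is
therefore the following.
\begin{quote}
If $\partial F$ and $\overline L$ are orientation preserving homeomorphic, must
$X$ have at most an isolated singularity?
\end{quote}

The answer is no. Write $A_{n-1}$ for the singularity $\{uv=w^n\}$, and $L(n,q)$
for the oriented link of the cyclic quotient singularity $\frac1n(1,q)$. The link
of $A_{n-1}$ is then $L(n,n-1)=-L(n,1)$.

\begin{theorem}\label{thm:examples}
Let $a\geq2$ and $n=a^2-1$. Put $Q=y^a-xz$ and
\[
 f_a=\frac{(yQ-x^a)^a-Q^{a+1}}{x}\in\C[x,y,z].
\]
Then $f_a$ is reduced and irreducible, and $X_a=\{f_a=0\}$ has the following
properties.
\begin{enumerate}
\item Its singular locus is the $z$-axis. Its multiplicity at the origin is $3$
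if $a=2$, and $2a+1$ if $a\geq3$.
\item Its normalization is $A_{n-1}$, and the normalization map is bijective.
\item The Milnor fiber of $f_a$ is orientation preserving diffeomorphic to the
Milnor fiber of $A_{n-1}$. In particular, as oriented manifolds,
\[
 \partial F\cong L(n,n-1)\cong\overline L.
\]
\item The Milnor fibration $\mathbb S^5_\epsilon\setminus L\to\mathbb S^1$ of
$f_a$ is isomorphic, as a smooth fiber bundle, to that of $A_{n-1}$.
\end{enumerate}
\end{theorem}

The first member of the family is
\[
 f_2=z(y^2-xz)^2-2xy(y^2-xz)+x^3.
\]
Its zero set is the image of $\{uv=w^3\}$ under the map $(uw,\,u+w^2,\,v+2w)$.

Our second result shows that these examples have the only possible shape.

\begin{theorem}\label{thm:converse}
Let $f:(\C^3,0)\to(\C,0)$ be a reduced germ with a non-isolated singularity.
Suppose that $\partial F$ is homeomorphic to $\overline L$. Then $f$ and its
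singular curve are irreducible, the normalization map is bijective, and there is
an integer $n$ such that:
\begin{enumerate}
\item $\partial F\cong L(n,n-1)$ as oriented manifolds, $H_1(F;\Z)=0$, and
$H_2(F;\Z)$ is the negative definite root lattice $A_{n-1}$, on which the
monodromy acts as an $n$-cycle;
\item $3\leq\mult_0(X)\leq n$;
\item $\overline X$ is $A_{n-1}$ if the homeomorphism preserves the orientation,
and $\frac1n(1,1)$ if it reverses it.
\end{enumerate}
\end{theorem}

So the oriented criterion holds unless the normalization is a rational double
point of type $A_k$ with $k\geq2$, and it fails for infinitely many such $k$,
starting with $k=2$. We do not determine whether it also fails for some $k$ not
of the form $a^2-2$.

\subsection*{Earlier approaches}

Siersma \cite{Sie} split $\partial F$ into a part that is also contained in
$\overline L$ and a part that fibers over the link of the singular curve. He used
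this decomposition to study the homology of $\partial F$. The comparison of
$\partial F$ with $\overline L$ as graph manifolds goes back to \cite{MP03}.
Complete proofs that $\partial F$ is a graph manifold were given by Michel and
Pichon \cite{MP16}, by N\'emethi and Szil\'ard \cite{NS}, and by Fern\'andez de
Bobadilla and Menegon Neto \cite{BM}.

Michel, Pichon and Weber \cite{MPW07,MPW09} verified the criterion, lens spaces
included, for the germs $z^m-x^ky^l$ and more generally for $z^m-\varphi(x,y)$.
The orientation reversing examples in \cite{NS} are cones over rational
unicuspidal plane curves, and they are the closest precedents of our examples.
The form of $f_a$ is adapted from known equations of such curves
\cite{Yos,Kas}. For instance, $f_2$ differs only in two exponents from the
unicuspidal quintic $z(y^2-xz)^2-2x^2y(y^2-xz)+x^5$.

\subsection*{Strategy and organization of the proof}

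Let $g=uv-w^n$. Theorem~\ref{thm:examples} rests on two polynomial maps. In
Section~\ref{sec:surfaces} we write down a finite bijection
$\nu:g^{-1}(0)\to X_a$, which is the normalization. In Section~\ref{sec:fibers}
we construct a map $\Psi:\C^3\to\C^3$ with
\[
 g\circ\Psi=f_a^{\,a}
\]
and show that it sends each nonzero level set of $f_a$ biholomorphically onto a
level set of $g$. Since both polynomials are weighted homogeneous, this
identifies their Milnor fibers.

In Section~\ref{sec:converse} we prove Theorem~\ref{thm:converse}. Comparing the
orders of $H_1(\partial F)$ and $H_1(\overline L)$ shows that the monodromy acts
trivially on $H_1(\partial F)$ and fixes no nonzero element of $H_2(F)$. We then
glue $F$ to a linear plumbing, as in Lisca's work on fillings of lens spaces
\cite{Lis}, and obtain a closed definite $4$-manifold. The monodromy extends to a
signed permutation of its intersection lattice, whose fixed sublattice is the
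lattice of the plumbing. This forces the plumbing to have a single vertex.

\section{The surfaces and their normalizations}
\label{sec:surfaces}

In this section and the next we fix $a\geq2$, and we write $n=a^2-1$, $f=f_a$ and
$X=X_a$.

\subsection{The equations}

Define polynomials
\[
 Q=y^a-xz,\qquad N=yQ-x^a,\qquad R(x,p)=\frac{(p-x^a)^a-p^a}{x}.
\]
Since $xzQ^a=(yQ)^a-Q^{a+1}$, the definition of $f$ can be written in the two
forms
\begin{equation}\label{eq:f}
 xf=N^a-Q^{a+1},\qquad f=zQ^a+R(x,yQ).
\end{equation}
In particular, $f$ is a polynomial, and
\begin{equation}\label{eq:modQ}
 N\equiv-x^a,\qquad f\equiv(-1)^ax^n\pmod Q.
\end{equation}
Give $x,y,z$ the positive weights $a+1$, $a$ and $a^2-a-1$. Then $Q$, $N$ and $f$
are weighted homogeneous, of degrees $a^2$, $a(a+1)$ and $n(a+1)$.

\begin{lemma}\label{lem:order}
The order of $f$ at the origin is $3$ for $a=2$, and $2a+1$ for $a\geq3$.
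\end{lemma}

\begin{proof}
The case $a=2$ is read off from the formula for $f_2$. In general,
\[
 f=zQ^a+\sum_{i=1}^a(-1)^i\binom ai(yQ)^{a-i}x^{ai-1}.
\]
The first summand has order $2a+1$, and the $i$-th term of the sum has order
$3a-1+i(a-3)$. The latter exceeds $2a+1$ when $a\geq3$.
\end{proof}

\subsection{The normalization}

Let $Y=\{uv=w^n\}\subset\C^3$, with weights $a$, $a^2-a-1$ and $1$ for $u,v,w$.
Consider the weighted homogeneous map $\nu:Y\to\C^3$ given by
\[
 x=uw,\qquad y=u+w^a,\qquad
 z=v+\sum_{i=1}^{a-1}\binom ai u^{a-1-i}w^{ai-1}.
\]

\begin{proposition}\label{prop:normalization}
The polynomial $f$ is reduced and irreducible. The map $\nu$ is a bijection onto
$X$, and it is the normalization of $X$. The singular locus of $X$ is the
$z$-axis.
\end{proposition}

\begin{proof}
On $Y$ we have $uvw=w^{a^2}$, so the pullback of $xz$ is $(u+w^a)^a-u^a$. Hence
\begin{equation}\label{eq:pullback}
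 Q\circ\nu=u^a,\qquad N\circ\nu=u^{a+1}.
\end{equation}
By \eqref{eq:f}, $uw\cdot(f\circ\nu)=0$. Since $Y$ is irreducible, it follows
that $\nu(Y)\subset X$.

On $X\cap\{Q\neq0\}$ we have $(N/Q)^a=Q$. So the formulas
\[
 u=N/Q,\qquad w=x/u,\qquad v=w^n/u
\]
define a morphism $\sigma$ from this open set to $Y\cap\{u\neq0\}$, and
$\sigma\circ\nu$ is the identity there by \eqref{eq:pullback}. Let $p\in X$
satisfy $Q(p)\neq0$. The functions $x$ and $Q$ take the same values at $p$ and at
$\nu(\sigma(p))$. So does $y$, because $u+w^a=(N+x^a)/Q=y$. So does $z$, because
$z=-R(x,yQ)/Q^a$ on $X\cap\{Q\ne0\}$. Thus $\nu$ is an isomorphism over
$X\cap\{Q\neq0\}$.

By \eqref{eq:modQ}, the set $X\cap\{Q=0\}$ is the $z$-axis. Its preimage is the
line $\{u=w=0\}$, on which $\nu(0,v,0)=(0,0,v)$. This proves that $\nu:Y\to X$ is
bijective. It is finite, since it is homogeneous for positive weights and
$\nu^{-1}(0)=\{0\}$. As $Y$ is normal, $\nu$ is the normalization.

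In particular, $X$ and its germ at the origin are irreducible, so $f$ is a power
of an irreducible element. The exponent is one because $f(0,y,z)=zy^{a^2}$.

It remains to see that $X$ is singular along the $z$-axis. Near a point
$(0,v_0,0)\in Y$ with $v_0\neq0$, the functions $v,w$ are coordinates, and
\begin{equation}\label{eq:local}
 x=w^{n+1}/v,\qquad y=w^a+w^n/v.
\end{equation}
So $d\nu$ has rank one at that point, and the normalization is not an isomorphism
there.
\end{proof}

\begin{remark}\label{rem:transverse}
The transverse singularity of $X$ is a branch with the single Puiseux pair
$(a,b)$, where $b=(a+1)n-a$. Indeed, $w$ is a parameter on the normalization of
the slice $X\cap\{z=v_0\}$. In the plane $\{z=v_0\}$, the function
$N=y^{a+1}-v_0xy-x^a$ has a nondegenerate critical point. Hence it is the product
of two local coordinates, one of which has a nonzero linear term in $y$. That
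coordinate has order $a$ in $w$ by \eqref{eq:local}. The other has order $b$ by
\eqref{eq:pullback}, and $b\equiv-1\pmod a$. For $a=2$ this is the cusp $(2,7)$.
\end{remark}

\section{The Milnor fibers}
\label{sec:fibers}

\subsection{An isomorphism of level sets}

By \eqref{eq:modQ} and the equality $a^2=n+1$, the polynomial $N^n+f^a$ is
divisible by $Q$. Put
\[
 P=\frac{N^n+f^a}{Q},\qquad \Psi=(Q,P,N):\C^3\longrightarrow\C^3.
\]
With $g=uv-w^n$, we get $g\circ\Psi=f^a$.

\begin{proposition}\label{prop:levels}
For every $\lambda\neq0$, the map $\Psi$ restricts to a biholomorphism
$f^{-1}(\lambda)\to g^{-1}(\lambda^a)$.
\end{proposition}

\begin{proof}
The polynomials $Q,P,N,f$ are weighted homogeneous, so we may take $\lambda=1$.
Both level sets are smooth surfaces by Euler's identity. It is therefore enough
to prove that the restriction is bijective.

We first work over $\{u\neq0\}$, where $(u,w)$ identifies $g^{-1}(1)$ with
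$\C^*\times\C$. By \eqref{eq:f}, a point with $f=1$, $Q=u$ and $N=w$ must satisfy
\[
 x=w^a-u^{a+1},\qquad y=\frac{w+x^a}{u},\qquad z=\frac{1-R(x,yu)}{u^a}.
\]
Conversely, define $x,y,z$ by these formulas. Then
\[
 xzu^a=x-(yu-x^a)^a+(yu)^a=x-w^a+y^au^a=(y^a-u)u^a.
\]
So $Q=u$ at this point, and the formulas for $y$ and $z$ say that $N=w$ and
$f=1$. Thus $\Psi$ is bijective over $\{u\neq0\}$.

The set $g^{-1}(1)\cap\{u=0\}$ consists of $n$ lines with coordinate $v$, one for
each root of $w^n=-1$. By \eqref{eq:modQ}, its preimage is
\[
 f^{-1}(1)\cap\{Q=0\}=\{x^n=(-1)^a,\ z=y^a/x\}.
\]
This is a union of $n$ lines with coordinate $y$. On each of them $N=-x^a$ is a
nonzero constant, and $x=N^a$ by \eqref{eq:f}. Hence $\Psi$ sends different lines
into different lines.

To compute $\Psi$ on these lines, note that on all of $f^{-1}(1)$ we have
\[
 yQ=N+x^a=N+(N^a-Q^{a+1})^a=N(1+N^n)+Q^2S=Q(NP+QS)
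\]
for some polynomial $S$. Since $\{Q=0\}$ is nowhere dense in $f^{-1}(1)$, we can
cancel $Q$. So $P=y/N$ on each of the $n$ lines, and $\Psi$ is bijective over
$\{u=0\}$ as well.
\end{proof}

\subsection{From level sets to compact Milnor fibers}

The next lemma is a form of the uniqueness of algebraic neighborhoods
\cite{Dur}. We include the standard argument because $f$ has a non-isolated
singularity.

\begin{lemma}\label{lem:compact}
Let $g_1,g_2\in\C[x,y,z]$ be nonconstant and weighted homogeneous, each for some
positive integer weights. Suppose that a polynomial map restricts to a
biholomorphism $g_1^{-1}(1)\to g_2^{-1}(1)$. Then the compact Milnor fibers of
$g_1$ and $g_2$ at the origin are orientation preserving diffeomorphic.
\end{lemma}

\begin{proof}
For $p\neq0$, let $\rho_i(p)$ be the unique $t>0$ such that
$t^{-1}\cdot p\in\mathbb S^5_\epsilon$, where the dot denotes the weighted action
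associated with $g_i$. The function $\rho_i$ is smooth and semialgebraic, and it
is proper on $g_i^{-1}(1)$. If $g_i$ has degree $d_i$, the action of $t$
identifies $g_i^{-1}(t^{-d_i})\cap\mathbb B^6_\epsilon$ with
$g_i^{-1}(1)\cap\{\rho_i\leq t\}$. For large $t$, the latter set is therefore the
Milnor fiber.

Use the biholomorphism to regard both $\rho_1$ and $\rho_2$ as functions on
$G=g_1^{-1}(1)$. The points of $G$ at which some convex combination of $d\rho_1$
and $d\rho_2$ vanishes form a semialgebraic set. If this set were unbounded, the
curve selection lemma would provide a semialgebraic arc in it going to infinity.
Both functions tend to infinity along such an arc, so both eventually have
positive derivative. This is a contradiction.

A partition of unity now gives a vector field $\xi$, defined outside a compact
subset of $G$, with $d\rho_1(\xi)=1$ and $d\rho_2(\xi)>0$. For large $t_1$, its
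flow identifies $\{\rho_1\geq t_1\}$ with $\{\rho_1=t_1\}\times[t_1,\infty)$.
Take $t_2$ large, and greater than the maximum of $\rho_2$ on
$\{\rho_1\leq t_1\}$. Every flow line crosses $\{\rho_2=t_2\}$ exactly once, and
transversely. Thus $\{\rho_2\leq t_2\}$ is the union of $\{\rho_1\leq t_1\}$ and
a collar of its boundary.
\end{proof}

\subsection{Proof of the existence theorem}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
Lemma~\ref{lem:order} and Proposition~\ref{prop:normalization} give (i) and (ii).
In particular, $\overline L=L(n,n-1)$. By Proposition~\ref{prop:levels} and
Lemma~\ref{lem:compact}, the Milnor fiber $F$ is orientation preserving
diffeomorphic to that of $g$. Since $g$ has an isolated singularity, the boundary
of its Milnor fiber is its link. This proves (iii).

The Milnor fibration of a weighted homogeneous polynomial is isomorphic, by
rescaling, to the restriction of the polynomial over the unit circle. So
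Proposition~\ref{prop:levels} identifies the Milnor fibration of $f$ with the
pullback of that of $g$ under $\lambda\mapsto\lambda^a$. If $h_g$ is the
geometric monodromy of $g$, it remains to show that $h_g^a$ is conjugate to $h_g$
up to smooth isotopy.

The map $h_g$ is isotopic to the product $\tau_1\cdots\tau_{n-1}$ of the Dehn
twists along a chain of $n-1$ vanishing spheres. These twists satisfy the braid
relations, and each $\tau_i^2$ is smoothly isotopic to the identity
\cite[Lemma~6.3]{Sei}. They therefore define a homomorphism from the symmetric
group $\mathfrak S_n$ to the smooth mapping class group of the fiber, under which
$h_g$ is the image of an $n$-cycle. Since $\gcd(a,n)=1$, the $a$-th power of an
$n$-cycle is conjugate to it. This proves (iv).
\end{proof}

\begin{remark}
The germs $X_a$ and $A_{n-1}$ are homeomorphic, their links have diffeomorphic
complements in $\mathbb S^5_\epsilon$, and their Milnor fibrations are
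isomorphic. These data together therefore do not bound the multiplicity of a
surface in $\C^3$. The two germs are not ambiently homeomorphic, because $X_a$ is
locally knotted along the $z$-axis by Remark~\ref{rem:transverse}. So they do not
answer Zariski's multiplicity question.
\end{remark}

\section{Lattice embeddings and proof of the converse}
\label{sec:converse}

From now on, $f$ is a germ as in Theorem~\ref{thm:converse}, and $\Sigma$ is its
singular curve. Homology is taken with integer coefficients.

\subsection{The trunk and the vanishing zone}

Let $\Gamma\subset\overline X$ be the preimage of $\Sigma$. We use the
decomposition
\[
 \partial F=T\cup M
\]
along tori described in \cite{Sie}, \cite[Section~2]{MP16} and
\cite[Section~2.3]{NS}. The \emph{trunk} $T$ is identified with the exterior of
the link of $\Gamma$ in $\overline L$. The geometric monodromy $h:F\to F$ can be
chosen to be the identity on $T$. The \emph{vanishing zone} $M$ fibers over the
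link of $\Sigma$, with fiber the Milnor fiber $F'$ of the transverse plane curve
singularity. The components of $\partial F'$ correspond to the transverse
branches, and they are glued to meridians of the link of $\Gamma$.

The following statement combines the comparison theorem and the proposition on
lens spaces stated in the introduction of \cite{MP16}.

\begin{theorem}[Michel--Pichon]\label{thm:MP}
If $f$ is reduced with a non-isolated singularity and $\partial F$ is
homeomorphic to $\overline L$, then $f$ and $\Gamma$ are irreducible and $T$ is a
solid torus.
\end{theorem}

So $\Sigma$ is irreducible, and $\overline L$ is a union of two solid tori. Being
the link of a normal surface singularity, it is not
$\mathbb S^1\times\mathbb S^2$. It is thus a lens space, possibly $\mathbb S^3$.
Set
\[
 n=|H_1(\overline L)|=|H_1(\partial F)|,
\]
and let $A$ be the action on $H_1(F')$ of the monodromy of the bundle
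$M\to\mathbb S^1$.

\begin{lemma}\label{lem:unibranch}
The normalization map is bijective, $\coker(A-1)=0$, and $h$ acts trivially on
$H_1(\partial F)$.
\end{lemma}

\begin{proof}
Let $e$ be the number of transverse branches. On the torus
$\partial M=\partial T$, let $\mu$ be a component of $\partial F'$ and let
$\gamma$ be the boundary of a meridian disk of $T$. The manifold $\overline L$ is
the Dehn filling of $T$ along $\mu$, so $|\gamma\cdot\mu|=n$. Hence $\gamma$ maps
to the base circle of $M$ with degree $\pm en$. The Wang sequence of $M$ gives
\[
 0\longrightarrow\coker(A-1)\longrightarrow H_1(M)\longrightarrow\Z
 \longrightarrow0,
\]
and $H_1(\partial F)=H_1(M)/\langle\gamma\rangle$. Therefore
\[
 n=|H_1(\partial F)|=en\cdot|\coker(A-1)|.
\]
So $e=1$ and $\coker(A-1)=0$. Since $f$ is irreducible and $e=1$, the surface $X$
is locally irreducible at every point, and its normalization is bijective.

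It also follows that $H_1(M)\cong\Z$ is generated by a curve on $\partial M$.
Hence $H_1(\partial F)$ is generated by a curve in $T$, and $h$ fixes that curve.
\end{proof}

\begin{lemma}\label{lem:homology}
We have $H_1(F)=0$, and $h$ fixes no nonzero element of $H_2(F)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:unibranch}, $L$ is homeomorphic to the lens space
$\overline L$. For $E=\mathbb S^5_\epsilon\setminus L$, Alexander duality gives
$H_1(E)\cong H^3(L)\cong\Z$ and $H_3(E)\cong H^1(L)=0$. The Wang sequence of the
Milnor fibration contains the exact sequences
\begin{gather*}
 H_3(E)\longrightarrow H_2(F)\xrightarrow{\,h-1\,}H_2(F),\\
 H_1(F)\xrightarrow{\,h-1\,}H_1(F)\longrightarrow H_1(E)\longrightarrow\Z
 \longrightarrow0.
\end{gather*}
So $h-1$ is injective on $H_2(F)$ and surjective on $H_1(F)$.

On the other hand, $F$ has the homotopy type of a $2$-dimensional complex
\cite[Theorem~5.1]{Mil}. Thus $H_1(F,\partial F)\cong H^3(F)=0$, and $H_1(F)$ is
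a quotient of $H_1(\partial F)$. By Lemma~\ref{lem:unibranch}, $h-1$ vanishes on
$H_1(F)$. Hence $H_1(F)=0$.
\end{proof}

The case of double points is contained in \cite{MPW09}. It also has the following
short proof.

\begin{lemma}\label{lem:double}
We have $\mult_0(X)\geq3$.
\end{lemma}

\begin{proof}
Otherwise $f=z^2+\varphi(x,y)$ in suitable coordinates. Write $\varphi=c\eta^b$,
where $\eta$ is a reduced equation of $\Sigma$ in the plane $\{z=0\}$, the germ
$c$ is not divisible by $\eta$, and $b\geq2$. The transverse Milnor fiber is
homotopy equivalent to the join of the two points $\{z^2=\delta\}$ with the $b$
points $\{c\eta^b=\delta\}$ of the slice. Going around the link of $\Sigma$ fixes
the first two points and permutes the other $b$. So $A$ is induced by a
permutation on the reduced homology of a set of $b$ points. Then $\coker(A-1)$ is
$\Z/b$ if the permutation is transitive, and is infinite otherwise. Both cases
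contradict Lemma~\ref{lem:unibranch}.
\end{proof}

\subsection{The monodromy as a signed permutation}

A \emph{linear lattice} is a lattice with a basis $v_1,\dots,v_s$ such that
$v_i^2=-b_i\leq-2$, $v_i\cdot v_{i+1}=1$, and $v_i\cdot v_j=0$ for $|i-j|>1$. The
next fact is well known; compare \cite[Section~3]{Gre}.

\begin{lemma}\label{lem:linear}
A linear lattice is not an orthogonal direct sum of two nonzero sublattices.
\end{lemma}

\begin{proof}
For $\alpha=\sum\alpha_jv_j$ and $\beta=\sum\beta_jv_j$, put
$\alpha_0=\alpha_{s+1}=\beta_0=\beta_{s+1}=0$. Then
\[
 -\alpha\cdot\beta=\sum_{j=1}^s(b_j-2)\alpha_j\beta_j
 +\sum_{j=0}^s(\alpha_{j+1}-\alpha_j)(\beta_{j+1}-\beta_j).
\]
Suppose that $v_i=\alpha+\beta$ with $\alpha\cdot\beta=0$. Two integers whose sum
lies in $\{-1,0,1\}$ have nonpositive product. So every term on the right is
nonpositive, and hence zero. For $j\notin\{i-1,i\}$, the $j$-th term of the
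second sum is $-(\alpha_{j+1}-\alpha_j)^2$. It follows that $\alpha_j=0$ for all
$j\neq i$. Thus $\alpha$ and $\beta$ are orthogonal multiples of $v_i$, and one
of them is zero.

Consequently, each $v_i$ lies in a single summand of any orthogonal
decomposition. Since $v_i\cdot v_{i+1}\neq0$, they all lie in the same summand.
\end{proof}

Write $\mathcal L(h^k)$ for the Lefschetz number of $h^k$. A'Campo's formula
\cite{AC} has the standard consequence
\begin{equation}\label{eq:lefschetz}
 \mathcal L(h^k)=0\qquad\text{for }0<k<\mult_0(X),
\end{equation}
which holds whether or not the singularity is isolated.

\begin{proposition}\label{prop:lattice}
The oriented manifold $\partial F$ is $L(n,n-1)$. The lattice $H_2(F)$ is
isometric to $\{\alpha\in\Z^n:\sum\alpha_i=0\}$, with the negative of the
standard form, in such a way that $h$ permutes the coordinates cyclically.
\end{proposition}

\begin{proof}
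Put $\Lambda=H_2(F)$. This lattice is even, because $F$ is parallelizable
\cite[Theorem~5.1]{Mil}. It is nondegenerate, because $\partial F$ is a rational
homology sphere. Moreover, $F$ is a Stein domain, and every symplectic filling of
a lens space has $b_2^+=0$ \cite[Theorem~1.4]{OS}. So $\Lambda$ is negative
definite. Since $H_1(F)=0$, the exact sequence of the pair $(F,\partial F)$
identifies $H_1(\partial F)$ with $\Lambda^*/\Lambda$, compatibly with $h$.
Lemma~\ref{lem:unibranch} then gives
\begin{equation}\label{eq:discriminant}
 (h-1)\Lambda^*\subset\Lambda.
\end{equation}

The lens space $-\partial F$ bounds a plumbing $C$ of spheres whose intersection
lattice $\Pi=H_2(C)$ is linear. When $n=1$, we take $C$ to be a ball. The closed
oriented smooth manifold $Z=F\cup C$ is negative definite, and $H_1(Z)=0$. By
Donaldson's theorem \cite{Don}, $H_2(Z)$ is isometric to $\Z^r$ with the negative
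of the standard form, for some $r\geq0$. We have inclusions of finite index
\[
 \Lambda\oplus\Pi\subset\Z^r\subset\Lambda^*\oplus\Pi^*.
\]
The groups $H_2(Z,C)\cong H^2(F)$ and $H_2(Z,F)\cong H^2(C)$ are torsion free.
So $\Pi$ and $\Lambda$ are primitive in $\Z^r$, and each is the orthogonal
complement of the other.

By \eqref{eq:discriminant}, the isometry $\widehat h=h\oplus1$ of
$\Lambda^*\oplus\Pi^*$ preserves $\Z^r$. It therefore permutes the standard basis
up to signs. By Lemma~\ref{lem:homology}, its fixed sublattice in $\Z^r$ is
exactly $\Pi$.

Decompose $\Z^r$ orthogonally according to the cycles of the underlying
permutation. If the signs along a cycle have product $-1$, the corresponding
summand contains no nonzero fixed vector. That summand is then orthogonal to
$\Pi$, and so it lies in $\Lambda$. This is impossible, since it contains a
vector of square $-1$ and $\Lambda$ is even. Hence, after changing the signs of
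some basis vectors, $\widehat h$ is an ordinary permutation. The sums of the
basis vectors over its cycles form an orthogonal basis of $\Pi$.

By Lemma~\ref{lem:linear}, there is at most one cycle. If there is none, then
$\Lambda=0$ and $\mathcal L(h)=1$, contradicting \eqref{eq:lefschetz}. So
$\widehat h$ is a single cycle of length $r$, and $\Pi$ is generated by
$(1,\dots,1)$. Thus $C$ is the disk bundle of Euler number $-r$ over the sphere.
It follows that $r=n$ and $-\partial F=L(n,1)$. Finally, $\Lambda$ is the
orthogonal complement of $(1,\dots,1)$.
\end{proof}

\subsection{Proof of the converse}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
The irreducibility of $f$ and $\Sigma$ follows from Theorem~\ref{thm:MP}, and the
normalization is bijective by Lemma~\ref{lem:unibranch}. Part (i) is given by
Lemma~\ref{lem:homology} and Proposition~\ref{prop:lattice}.

The same two results show that $h^n$ acts trivially on the homology of $F$, so
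\[
 \mathcal L(h^n)=\chi(F)=n\neq0.
\]
By \eqref{eq:lefschetz}, $\mult_0(X)\leq n$. Together with
Lemma~\ref{lem:double}, this proves (ii).

Finally, $\overline L$ is $L(n,n-1)$ if the homeomorphism with $\partial F$
preserves the orientation, and $L(n,1)$ if it reverses it. A normal surface
singularity with finite cyclic local fundamental group is a cyclic quotient
singularity \cite{Bri}, and by the classification of lens spaces its type is
determined by its oriented link. So $\overline X$ is $A_{n-1}$ in the first case
and $\frac1n(1,1)$ in the second. This proves (iii).
\end{proof}

\end{document}
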